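\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{/\mspace{-6mu}/}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\ach}{\operatorname{\widehat{ch}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
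\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{An arithmetic integration formula for quotients in geometric invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a split reductive group $G$ with maximal torus $T$ act on a projective arithmetic variety $\cX$ polarized by an invariant semipositive hermitian line bundle. We express the Arakelov height of the quotient $\cX\dd G$ in terms of the heights and degrees of the quotients of $\cX$ by $T$. The result is an arithmetic form of the integration formula of Martin and Maddock, and of Witten's non-abelian localization formula for volumes. The literal analogue is false. The missing term is an explicit logarithmic integral of the Duistermaat--Heckman function along the roots. Singularities, bad reduction and strictly semi-stable points are all allowed. As an application, we show that the height of every quotient of a product of projective spaces and complete flag schemes, with rational invariant metrics, is a rational combination of $1$ and logarithms of primes. We find the height of the moduli space of binary forms of every degree.
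\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Some history}
Intersection numbers on a quotient by a reductive group $G$ can be computed on the quotient by a maximal torus $T$. After the work of Ellingsrud and Str\o mme \cite{ES} on Chow rings and of Brion \cite{Br} on cohomology, Martin \cite{Mar} proved the formula
\begin{equation}\label{martin}
\int_{X\dd G}\sigma=\frac1{|W|}\int_{X\dd T}c_{\rm top}(\mathfrak g/\mathfrak t)\cdot\tilde\sigma
\end{equation}
for symplectic reductions, where $W$ is the Weyl group and $\tilde\sigma$ lifts $\sigma$. It is a companion to the non-abelian localization theorem of Witten \cite{Wi} and Jeffrey and Kirwan \cite{JK}. Maddock \cite{Mad} proved \eqref{martin} for possibly singular projective varieties over any field, provided that $T$-semi-stable points are stable. There are now also versions for Gromov--Witten invariants \cite{GW} and for non-projective good quotients \cite{ZX}.

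Maddock passes between characteristics by forming quotients over a localization of $\Z$. Over $\Z$ itself, a quotient has a further intersection number, its \emph{height}. Burnol \cite{Bu} and S.~Zhang \cite{Z96} showed that a hermitian polarization descends to the quotient. The resulting heights of points have been studied, chiefly through lower bounds, by Bost \cite{Bo}, Zhang, Gasbarri \cite{Ga} and Maculan \cite{Mac}; see \cite{Sa} for recent work in genus two. They are hard to compute, because they involve minimizing a norm along an orbit at every place.

Explicit heights of varieties are known mainly in the presence of a dense orbit, as for Grassmannians \cite{Mai}, flag schemes \cite{Ta,KK} and toric varieties \cite{BPS}. The residue formula of K\"ohler and Roessler \cite{KR} uses a torus action on the variety whose height is sought. A typical quotient has no such action, and we know of no earlier general formula for its height.

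\subsection*{The problem}
We seek the counterpart of \eqref{martin} for heights. Let $G$ be a split connected reductive group over $\Z$, with split maximal torus $T$ of rank $r$, character lattice $\Lambda$ and roots $\Phi$. Let $K\subset G(\C)$ be the compact form defined by a Chevalley basis. Our standing hypotheses are these:
\begin{itemize}
\item $\cX$ is an integral projective flat $G$-scheme over $\Z$, whose generic fibre $X$ has dimension $n$. This includes schemes over rings of integers of number fields.
\item $L$ is a $G$-linearized ample line bundle with a continuous $K$-invariant semipositive metric.
\item $X$ has a semi-stable point, and a general point has finite stabilizer.
\end{itemize}
The condition on stabilizers excludes no quotient (Remark \ref{enlarge}).

Put $R=\bigoplus_{k\ge0}H^0(\cX,L^k)$ and $\cX\dd G=\Proj R^G$. The bundle $L$ descends to a $\Q$-line bundle $M$. In the \emph{quotient metric} on $M$, the norm of an invariant section at a point is the supremum of its norms on the fibre above that point. With $d=\dim X\dd G$, the height and the normalized height are
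\[
h(\cX\dd G)=\adeg\,\widehat c_1(\overline M)^{d+1},\qquad
\eta(\cX\dd G)=\frac{h(\cX\dd G)}{(d+1)\deg (X\dd G)} .
\]

Each rational point $\mu$ in the interior of the moment polytope $P_T\subset\Lambda_\R$ gives a torus quotient $\cX\dd_\mu T=\Proj\bigoplus_kR_{k,k\mu}$, with its own quotient metric. Let $c$ be the order of the kernel of the action of $T$ on $X$, and set
\begin{equation}\label{defv}
v(\mu)=\frac{\deg(X\dd_\mu T)}{c\,(n-r)!},\qquad
\hat v(\mu)=\frac{h(\cX\dd_\mu T)}{c\,(n-r+1)!}.
\end{equation}
These functions extend continuously to the interior of $P_T$ and are bounded (Lemma \ref{asymp}). We extend them by zero. The first is the Duistermaat--Heckman function, in the algebraic form of \cite{BP}.

Differentiating the polarization of $X\dd_\mu T$ along a root produces, up to sign, the Chern class of that root. Thus $c_{\rm top}(\mathfrak g/\mathfrak t)$ corresponds to the operator $\partial_\Phi=\prod_{\alpha\in\Phi}\partial_\alpha$. For $\sigma=c_1(M)^d$, formula \eqref{martin} reads
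\[
\frac{\deg(X\dd G)}{|H|\,d!}=\frac1{|W|}\,\partial_\Phi v(0),
\]
where $H$ is the stabilizer of a general point. It is natural to expect the same relation between $h(\cX\dd G)$ and $\hat v$. This already fails for $SL_2$ acting on $2\times2$ matrices (\S\ref{matrices}).

\subsection*{New results}
The discrepancy depends only on the Duistermaat--Heckman function, and not on the metric or the integral model. Define
\begin{equation}\label{natural}
\hat v^\natural(\mu)=\hat v(\mu)+\frac12\sum_{\alpha>0}\int_{-\infty}^\infty v(\mu+t\alpha)\log|t|\,dt .
\end{equation}
Our hypotheses do not make $v$ or $\hat v^\natural$ differentiable at $0$, so we regularize as Witten does. Fix a $W$-invariant inner product on $\Lambda_\R$, and let $g_\eps$ be the multiple of $\exp(-|\mu|^2/2\eps^2)$ with integral $1$. Our main theorem and its two corollaries are proved in \S\ref{origin}.

\begin{theorem}\label{main}
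Under the standing hypotheses,
\[
\eta(\cX\dd G)=\lim_{\eps\to0}\frac{\int\hat v^\natural\,\partial_\Phi g_\eps\,d\mu}{\int v\,\partial_\Phi g_\eps\,d\mu}.
\]
The denominator is positive for all small $\eps$.
\end{theorem}

A single stable point is enough for numerator and denominator to be evaluated separately, and the order of the Weyl group then reappears.

\begin{corollary}\label{stable}
If $X$ has a $G$-stable point, then
\[
\frac{h(\cX\dd G)}{|H|\,(d+1)!}=\frac1{|W|}\lim_{\eps\to0}\int\hat v^\natural\,\partial_\Phi g_\eps\,d\mu .
\]
The limit is $\partial_\Phi\hat v^\natural(0)$ whenever the distribution $\partial_\Phi\hat v^\natural$ is continuous near $0$.
\end{corollary}

On the Lie algebra, the correction becomes a modification of the density in the Weyl integration formula.

\begin{corollary}\label{fourier}
For $\xi\in\Lambda_\R^\vee$, let $I(\xi)=\int v(\mu)\ee^{i\mu(\xi)}d\mu$ and $\hat I(\xi)=\int\hat v(\mu)\ee^{i\mu(\xi)}d\mu$. Then
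\[
\eta(\cX\dd G)=\lim_{\eps\to0}
\frac{\displaystyle\int\Big(\hat I(\xi)-\frac\pi2\sum_{\alpha>0}\frac{I(\xi)}{|\alpha(\xi)|}\Big)\prod_{\alpha>0}\alpha(\xi)^2\,\ee^{-\eps^2|\xi|^2/2}\,d\xi}
{\displaystyle\int I(\xi)\prod_{\alpha>0}\alpha(\xi)^2\,\ee^{-\eps^2|\xi|^2/2}\,d\xi}.
\]
\end{corollary}

For a linear action, $\hat v$ is an entropy integral over the slices of a simplex. The height of the quotient can therefore be computed without knowing any invariant, or the unstable locus at any prime. We deduce the following in \S\ref{explicit}.

\begin{theorem}\label{rational}
Let $\cX$ be a product of polarized schemes of the following two kinds:
\begin{enumerate}
\item $(\P(V),\mathcal O(a))$ with $a>0$, where $V$ is a $G$-lattice with a $K$-invariant hermitian form taking rational values on $V$, and the metric is the Fubini--Study metric;
\item $(G/B,L_\lambda)$ with $\lambda$ regular dominant, metrized as in \S\ref{highest}.
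\end{enumerate}
If $X$ has a semi-stable point, then
\[
h(\cX\dd G)\in\Q+\sum_{p\ \mathrm{prime}}\Q\log p .
\]
\end{theorem}

No hypothesis on stabilizers is made here. The theorem covers the moduli spaces of hypersurfaces, of tensors, of tuples of matrices and of weighted configurations of points. In \S\ref{rankone} we carry out the computation for the oldest example.

\begin{theorem}\label{binary}
Let $m\ge3$. Let $\eta_m$ be the normalized height of the quotient by $SL_2$ of the projective space of binary forms $\sum a_ix^iy^{m-i}$, with integral coordinates $a_i$ and squared norm $\sum|a_i|^2/\binom mi$. For $0\le j<m/2$, put $b_j=\frac m2-j$ and $c_j=(-1)^j\binom mjb_j^{m-2}$, and let $S=\sum_jc_j/b_j$. Then
\[
\eta_m=\frac12\sum_{i=2}^{m-2}\frac1i+\frac1{(m-2)S}\sum_{0\le j<m/2}c_j\bigg(\log b_j+\sideset{}{'}\sum_{m/2\le i\le m}\frac1{i-j}\log\frac{i-j}{b_j\binom mi}\bigg).
\]
The prime means that a term with $i=m/2$ is halved.
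\end{theorem}

The proof of Theorem \ref{main} starts from the covolumes of the weight spaces of $R$. The Jantzen sum formula relates them to the covolumes of the lattices of highest weight vectors. The use of that formula to compute heights is due to Kaiser and K\"ohler \cite{KK}, who treated flag schemes. For general $\cX$ the lattices $R_k$ need not have good filtrations, and a theorem of Franjou and van der Kallen \cite{FK} controls the error. This gives the heights of the quotients of $\cX\times G/B$ (\S\S\ref{mult}--\ref{characters}). We then shrink the flag scheme to a point (\S\ref{origin}).

\section*{Notation}
\noindent Reductive groups
\begin{itemize}
\item $B=TU$ is the Borel subgroup of the positive roots. There are $N$ positive roots, with half-sum $\rho$.
\item $\Delta(\lambda)\subset\nabla(\lambda)$ are the Weyl module and the dual Weyl module over $\Z$. They carry the $K$-invariant hermitian norm in which a generator of the highest weight space has norm $1$.
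\item $\delta=\prod_{\alpha>0}(\ee^{\alpha/2}-\ee^{-\alpha/2})$, and $\chi(\lambda)=\delta^{-1}\sum_w\det(w)\ee^{w(\lambda+\rho)}$ for every $\lambda\in\Lambda$.
\item $D=\prod_{\alpha>0}(-\partial_\alpha)$ has adjoint $D^*=\prod_{\alpha>0}\partial_\alpha$, so that $\partial_\Phi=D^*D$. The measure $d\mu$ gives $\Lambda$ covolume $1$.
\end{itemize}
Lattices
\begin{itemize}
\item $\P(V)=\Proj\Sym V$. A subscript $\mu$ denotes a weight space.
\item $\adeg E=-\log\operatorname{covol}E$ for a hermitian lattice $E$.
\item $R_k$ carries the hermitian norm $\|\cdot\|$ given by the L\"owner--John ellipsoid of the supremum norm. It is invariant under $K$ and complex conjugation, and $\|s\|\le\|s\|_{\sup}\le(\rk R_k)^{1/2}\|s\|$. Sublattices carry the induced norm.
\end{itemize}
Changing the norms on the $R_k$ by factors polynomial in $k$ changes the degree of a sublattice $E$ by $O(\rk E\cdot\log k)$. This will always be negligible. The facts we need about heights are collected in the appendix.

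\section{Multiplicities and heights}\label{mult}

In this section we interpret degrees and heights of quotients as densities of limiting measures. We do this both for the weight spaces of $R$ and for its highest weight vectors.

\subsection{Highest weight vectors}\label{highest}
The rings $R$ and $R^U=(R\otimes\Z[G/U])^G$ are finitely generated domains \cite{Se,FK}, graded by $\Z\times\Lambda$. Their degrees span the cones over two polytopes, $\{1\}\times P_T$ and $\{1\}\times P_G$. The polytope $P_G$ consists of dominant weights and contains $0$.

Let $L_\lambda$ be the line bundle on $G/B$ whose sections are the functions with $f(gb)=\lambda(b)f(g)$. Metrize it by $|f|(\kappa B)=|f(\kappa)|$ for $\kappa\in K$. For regular dominant $\lambda$ it is ample, and this is a Fubini--Study metric. Sending $s$ to the map $g\mapsto gs$ gives an isomorphism
\[
R^U_{k,\lambda}\cong H^0(\cX\times G/B,\,L^k\boxtimes L_\lambda)^G,
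\]
which preserves supremum norms. For rational $\lambda$ in the interior of $P_G$, we let $\cY_\lambda$ be the quotient of $\cX\times G/B$ for the polarization $L\boxtimes L_\lambda$. Thus $\cY_\lambda=\Proj\bigoplus_kR^U_{k,k\lambda}$.

\begin{lemma}\label{lattice}
The degrees of $R$ and those of $R^U$ generate the same subgroup $\Gamma\subset\Z\times\Lambda$. It has index $c$ and surjects onto $\Z$. Moreover $\dim R^U_\Q=n+1-N$.
\end{lemma}
\begin{proof}
Since $R_k\neq0$ for all large $k$, the group generated by the degrees of $R$ surjects onto $\Z$. Its intersection with $\Lambda$ is generated by the differences of weights of equal degree, and is the annihilator of the kernel of $T$ on $X$. So it has index $c$.

A general $x\in X(\C)$ has finite stabilizer in $G$, and a non-central element does not lie in a general Borel subgroup. Moving $x$ in its orbit, we see that a general point has central stabilizer in $B$. In particular, general $U$-orbits have dimension $N$. Every $U$-invariant rational function on $\Spec R_\Q$ is a ratio of invariants. By Rosenlicht's theorem, $R^U$ therefore separates general $U$-orbits and has the stated dimension.

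Suppose that $(z,t)\in\C^\times\times T(\C)$ acts trivially on $R^U_\C$. For a general point $\tilde x$ of the affine cone, $(z,t)\tilde x=u\tilde x$ for some $u\in U(\C)$. Then $u^{-1}t$ fixes $x$, so it is central and $u=1$. Hence $(z,t)$ acts trivially on $R_\C$. The two subgroups thus have the same annihilator.
\end{proof}

In particular $P_G$ has non-empty interior. In parallel with \eqref{defv}, put
\[
u(\lambda)=\frac{\deg Y_\lambda}{c\,(n-N-r)!},\qquad
\hat u(\lambda)=\frac{h(\cY_\lambda)}{c\,(n-N-r+1)!}.
\]

\subsection{Limiting measures}
Let $(A,P,w,\hat w,s)$ stand for either
\[
(R,\,P_T,\,v,\,\hat v,\,n-r)\qquad\text{or}\qquad(R^U,\,P_G,\,u,\,\hat u,\,n-N-r).
\]
Let $\cC$ be the cone over $\{1\}\times P$, and write $w(k,\mu)=k^sw(\mu/k)$ and $\hat w(k,\mu)=k^{s+1}\hat w(\mu/k)$. We call a function on the interior of $\cC$ \emph{monotone} if adding an element of $\cC$ to its argument does not decrease it. Statements like the next one are familiar from the theory of Okounkov bodies (cf.~\cite{BC}); we give a direct proof.

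\begin{lemma}\label{asymp}
The functions $w$ and $\hat w$ extend to bounded continuous functions on the interior of $P$. For some constant $C_0$, both $w(k,\mu)$ and $\hat w(k,\mu)+C_0k\,w(k,\mu)$ are non-negative and monotone. We have $\rk A_{k,\mu}=O(k^s)$ and $\adeg A_{k,\mu}=O(k^{s+1})$, uniformly in $\mu$. For continuous $f$,
\[
\frac1{k^{s+r}}\sum_\mu\rk A_{k,\mu}\,f(\mu/k)\to\int wf\,d\mu,\qquad
\frac1{k^{s+r+1}}\sum_\mu\adeg A_{k,\mu}\,f(\mu/k)\to\int\hat wf\,d\mu .
\]
\end{lemma}
\begin{proof}
The semigroup $\Sigma$ of degrees of $A$ is finitely generated, so it contains a translate of $\cC\cap\Gamma$ \cite{Kh}. Let $\gamma$ be a rational interior point of $\cC$. Every fraction of degree zero can then be written with numerator and denominator on the ray of $\gamma$. So the generic fibre of the corresponding quotient has dimension $\dim A_\Q-r-1=s$. By the geometric and arithmetic Hilbert--Samuel formulas (Theorem \ref{HS} and Lemma \ref{metric}),
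\begin{equation}\label{ray}
\rk A_{m\gamma}=c\,w(\gamma)m^s+o(m^s),\qquad \adeg A_{m\gamma}=c\,\hat w(\gamma)m^{s+1}+o(m^{s+1}),
\end{equation}
as $m$ runs through the multiples of a suitable integer.

The part of $A$ of positive degree is spanned by monomials in finitely many homogeneous elements of positive degree. Multiply the metric by a constant $\ee^{-C_0}$ so that these have supremum norm at most $1$. This replaces $\hat w$ by $\hat w+C_0kw$. Now each $A_\gamma$ with $\gamma\ne0$ is spanned by vectors of norm at most $1$. By Hadamard's inequality, all its torsion-free quotients have non-negative degree. For $\gamma'\in\Sigma$, multiplication by a monomial embeds $A_\gamma$ in $A_{\gamma+\gamma'}$ without increasing supremum norms. So for $\gamma=(k,\mu)$,
\begin{equation}\label{mono}
\rk A_\gamma\le\rk A_{\gamma+\gamma'},\qquad 0\le\adeg A_\gamma\le\adeg A_{\gamma+\gamma'}+O(\rk A_\gamma\cdot\log (k+1)).
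\end{equation}

Fix an interior $\gamma_0\in\Sigma$. For each $\gamma=(k,\mu)\in\Sigma$ there is a suitably divisible $m=O(k)$ with $m\gamma_0-\gamma\in\Sigma$. The uniform bounds follow from \eqref{ray} and \eqref{mono}. These also give $w(\gamma)\le w(\gamma')$ and $\hat w(\gamma)\le\hat w(\gamma')$ when $\gamma$ and $\gamma'-\gamma$ are rational and interior. All points near $\gamma$ lie between $(1-\theta)\gamma$ and $(1+\theta)\gamma$, for any given $0<\theta<1$. By homogeneity, both functions therefore have continuous monotone extensions.

Finally, suppose that $\gamma_j=(k_j,\mu_j)\in\Gamma$, that $k_j\to\infty$, and that $\gamma_j/k_j$ tends to an interior point $\gamma$. Choose rational $\gamma^\pm$ near $\gamma$ with $\gamma^+-\gamma$ and $\gamma-\gamma^-$ interior. For large $j$ and suitably divisible $m_j=k_j+O(1)$, both $m_j\gamma^+-\gamma_j$ and $\gamma_j-m_j\gamma^-$ lie in $\Sigma$. By \eqref{ray} and \eqref{mono}, the normalized rank and degree of $A_{\gamma_j}$ tend to $cw(\gamma)$ and $c\hat w(\gamma)$. Each slice of $\Gamma$ is a coset of a sublattice of index $c$ in $\Lambda$, so dominated convergence finishes the proof.
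\end{proof}

From now on we extend $u$ and $\hat u$ by zero to the dominant chamber, and then to all of $\Lambda_\R$ as $W$-anti-invariant functions.

\section{Arithmetic characters}\label{characters}

The aim of this section is to compute $\hat u$ from $\hat v$ and $v$.

\subsection{Lattices}
For a $G$-lattice $E$ with a $K$-invariant hermitian norm, put
\[
\ch E=\sum_\mu\rk E_\mu\,\ee^\mu,\qquad\ach E=\sum_\mu\adeg E_\mu\,\ee^\mu .
\]
The following is the Jantzen sum formula, read metrically as in \cite{KK}.

\begin{lemma}\label{jantzen}
For dominant $\lambda$,
\[
\ach\nabla(\lambda)=-\frac12\sum_{\alpha>0}\ \sum_{0<j<\langle\lambda+\rho,\alpha^\vee\rangle}\chi(\lambda-j\alpha)\log j .
\]
The right side is unchanged if $\log j$ is replaced by $\log(j/k)$, for any $k>0$.
\end{lemma}
\begin{proof}
By the choice of $K$, the hermitian form restricts to the contravariant form on $\Delta(\lambda)$, and $\nabla(\lambda)$ is the dual lattice. Hence $2\adeg\nabla(\lambda)_\mu=\log[\nabla(\lambda)_\mu:\Delta(\lambda)_\mu]$. The sum formula \cite[II.8.17--19]{Ja} says that, for every prime $p$,
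\[
\sum_\mu\operatorname{ord}_p[\nabla(\lambda)_\mu:\Delta(\lambda)_\mu]\,\ee^\mu=\sum_{\alpha>0}\ \sum_{0<j<\langle\lambda+\rho,\alpha^\vee\rangle}\operatorname{ord}_p(j)\,\chi\big(s_\alpha(\lambda+\rho)-\rho+j\alpha\big).
\]
The last character equals $-\chi(\lambda-j\alpha)$. Multiply by $\log p$ and sum over $p$. For the second assertion, note that $\chi(\lambda-j\alpha)$ changes sign under $j\mapsto\langle\lambda+\rho,\alpha^\vee\rangle-j$.
\end{proof}

Let $E_{\le i}$ be the largest submodule of $E$ whose weights satisfy $\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle\le i$. This is the Grosshans filtration. Each $E_{\le i}$ is the intersection of $E$ with a sum of isotypic components of $E_\Q$. There is a natural inclusion of finite index
\begin{equation}\label{hull}
\gr E\subset\hull E:=\bigoplus_\lambda E^U_\lambda\otimes\nabla(\lambda),
\end{equation}
which is the identity on highest weight vectors \cite[\S\S4--5]{FK}.

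\begin{theorem}[Franjou--van der Kallen]\label{fvdk}
If $G$ acts on a finitely generated commutative $\Z$-algebra $A$, then a single positive integer annihilates $\hull A/\gr A$.
\end{theorem}
\begin{proof}
See \cite[\S5, Thm.~32]{FK}. The group there is semisimple. This suffices, since $\gr A$ and $\hull A$ depend only on the action of the derived group.
\end{proof}

\begin{proposition}\label{finite}
There are numbers $0\le q_{k,\mu}=O(\rk R_{k,\mu})$, with a uniform implied constant, such that
\[
\ach R_k=\sum_\lambda\Big(\adeg R^U_{k,\lambda}\cdot\chi(\lambda)+\rk R^U_{k,\lambda}\cdot\ach\nabla(\lambda)\Big)-\sum_\mu q_{k,\mu}\ee^\mu .
\]
\end{proposition}
\begin{proof}
Give $\gr R_k$ the orthogonal sum of the subquotient norms, so that $\ach R_k=\ach\gr R_k$. By Schur's lemma, \eqref{hull} is an isometry over $\C$ when the right side is given the orthogonal sum of the tensor product norms. So the first sum is $\ach\hull R_k$. Take $q_{k,\mu}$ to be the logarithm of the index of \eqref{hull} in weight $\mu$, and apply Theorem \ref{fvdk}.
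\end{proof}

\subsection{The limit}
The first identity below is classical (cf.~\cite{He,JK}). The second is its arithmetic counterpart.

\begin{proposition}\label{identity}
As tempered distributions on $\Lambda_\R$, we have $Dv=u$ and $D\hat v^\natural=\hat u+J$, where
\[
J(\mu)=\frac12\sum_{\substack{\beta\in\Phi\\ \langle\mu,\beta^\vee\rangle<0}}\int_0^{-\langle\mu,\beta^\vee\rangle}u(\mu+t\beta)\log t\,dt .
\]
\end{proposition}
\begin{proof}
Let $f$ be smooth with compact support, and put $f^a(\mu)=\sum_w\det(w)f(w\mu)$. Pair finite sums of exponentials with $f$ by $\langle\ee^\mu,f\rangle_k=f(\mu/k)$. Then
\[
\langle\delta\,\ee^\mu,f\rangle_k=k^{-N}\big(D^*f(\mu/k)+O(1/k)\big),\qquad
\langle\delta\,\chi(\lambda),f\rangle_k=f^a\big((\lambda+\rho)/k\big).
\]
Multiply the identity $\ch R_k=\sum_\lambda\rk R^U_{k,\lambda}\,\chi(\lambda)$ by $\delta$, pair with $f$, and divide by $k^{n-N}$. Lemma \ref{asymp} gives $\int vD^*f=\int_{P_G}uf^a=\int uf$, which is the first identity.

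Treat Proposition \ref{finite} in the same way, dividing by $k^{n-N+1}$. The terms $q_{k,\mu}$ have sum $O(k^n)$, so they contribute $O(1/k)$. By Lemma \ref{jantzen},
\[
\frac1k\langle\delta\ach\nabla(\lambda),f\rangle_k=-\frac1{2k}\sum_{\alpha>0}\ \sum_{0<j<\langle\lambda+\rho,\alpha^\vee\rangle}f^a\Big(\frac{\lambda+\rho-j\alpha}k\Big)\log\frac jk .
\]
These Riemann sums approach their integrals uniformly for $\lambda/k\in P_G$. We obtain
\[
\int\hat v\,D^*f=\int\hat uf-\frac12\sum_{\alpha>0}\int_{P_G}u(\lambda)\int_0^{\langle\lambda,\alpha^\vee\rangle}f^a(\lambda-t\alpha)\log t\,dt\,d\lambda .
\]

Expand $f^a$ and replace $(w\lambda,w\alpha)$ by $(\lambda,\beta)$. The last sum becomes a sum over all roots $\beta$ of the integral of $u(\lambda)f(\lambda-t\beta)\log t$ over the region $\lambda\in\Lambda_\R$, $0<t<\langle\lambda,\beta^\vee\rangle$. In terms of $\mu=\lambda-t\beta$, this region is $t>\max(0,-\langle\mu,\beta^\vee\rangle)$. Therefore
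\[
D\hat v(\mu)=\hat u(\mu)-\frac12\sum_{\beta\in\Phi}\int_{\max(0,-\langle\mu,\beta^\vee\rangle)}^\infty u(\mu+t\beta)\log t\,dt .
\]
On the other hand, \eqref{natural} and the first identity give
\[
D(\hat v^\natural-\hat v)(\mu)=\frac12\sum_{\beta\in\Phi}\int_0^\infty u(\mu+t\beta)\log t\,dt .
\]
Add the last two equations. All the functions in the statement have at most polynomial growth, so the identities extend to Schwartz test functions.
\end{proof}

\section{Quotients near the origin}\label{origin}

We now recover the height of $\cY=\cX\dd G$ from the behaviour of $\hat u$ near $0$. Write $\eta=\eta(\cY)$ and $e=n-N-r-d$, so that $\dim Y_\lambda=d+e$.

\subsection{Along a ray}
The geometry in the next proof is the usual variation of quotients (cf.~\cite{Re,Th}). What needs attention is the metric, which does not depend linearly on the polarization.

\begin{proposition}\label{vertex}
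For rational $\lambda$ in the interior of $P_G$, there is a number $u_0(\lambda)>0$ such that
\[
\eps^{-e}u(\eps\lambda)\to u_0(\lambda),\qquad\eps^{-e}\hat u(\eps\lambda)\to\eta\,u_0(\lambda)\qquad\text{as }\eps\to0^+.
\]
\end{proposition}
\begin{proof}
By continuity we may take $\eps$ rational.

\emph{The schemes.} Let $A\subset R^U$ be the sum of the graded pieces with weight in $\Q_{\ge0}\lambda$. By Gordan's lemma it is finitely generated. The claim is trivial if $r=0$, and it follows from continuity if $\lambda=0$, so assume $\lambda\ne0$. Choose homogeneous generators over $R_0$, of degrees $k_i(1,\eps_i\lambda)$. Choose a rational $0<\eps_*<1$ smaller than every non-zero $\eps_i$. Put $\gamma_0=k(1,0)$ and $\gamma_1=k(1,\eps_*\lambda)$, with $k$ so divisible that each ring $\bigoplus_mA_{m\gamma_i}$ is generated over $R_0$ by $A_{\gamma_i}$.

Consider the exponent vectors of the monomials whose degrees lie between the rays of $\gamma_0$ and $\gamma_1$. They form the intersection of an orthant with one half-space. An extremal ray of this cone is either a coordinate axis or lies in the bounding hyperplane. Its degrees lie on the ray of $\gamma_0$ in the first case and on that of $\gamma_1$ in the second. So each such monomial has a power in the subring generated by $A_{\gamma_0}$ and $A_{\gamma_1}$.

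It follows that for all integers $a,b>0$, the scheme $\Proj\bigoplus_mA_{m(a\gamma_0+b\gamma_1)}$ is covered by the open sets
\[
\{f^ag^b\neq0\}=\Spec A[1/fg]_{(0,0)},\qquad f\in A_{\gamma_0},\ g\in A_{\gamma_1}.
\]
These do not depend on $a$ and $b$. Hence the $\cY_{\eps\lambda}$ with $0<\eps<\eps_*$ are all one scheme $\cZ$. The inclusions of rings give surjections $\cZ\to\cY$ and $\cZ\to\cY_{\eps_*\lambda}$. Let $\overline M_0$ and $\overline M_1$ be the pull-backs of the two metrized polarizations. With $t=\eps/\eps_*$, the polarization of $\cY_{\eps\lambda}$ is $(1-t)M_0+tM_1$.

\emph{The metrics.} Let $X^\circ\subset X\times G/B$ be the common semi-stable locus, where some $f$ and some $g$ are non-zero. For $x\in X^\circ(\C)$ above $z\in Z(\C)$, we have
\[
|f|(x)=p_0(x)^k|f|_{\overline M_0}(z),\qquad|g|(x)=p_1(x)^k|g|_{\overline M_1}(z),
\]
with $0<p_i(x)\le1$ independent of $f$ and $g$. So the quotient metric on $\cY_{\eps\lambda}$ is the metric of $(1-t)\overline M_0+t\overline M_1$ multiplied by
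\[
\psi_t(z)=\sup_{x\mapsto z}p_0(x)^{1-t}p_1(x)^t .
\]
By Lemma \ref{metric}(1), $\psi_t$ is continuous. As $t$ decreases to $0$, the function $\psi_t^{1/(1-t)}$ increases pointwise to $\sup_{x\mapsto z}p_0(x)$. The fibre over $z$ contains a whole $G(\C)$-orbit, so this supremum is $1$ by Lemma \ref{metric}(2). By Dini's theorem, $\psi_t\to1$ uniformly.

\emph{The intersection numbers.} Let $\theta>0$ be the degree of $M_1$ on a general fibre of $Z\to Y$, which has dimension $e$. By the projection formula and the bound on change of metric in \S\ref{appheights},
\begin{align*}
\deg Y_{\eps\lambda}&=\binom{d+e}e\,\theta\,t^e\deg Y+O(t^{e+1}),\\
h(\cY_{\eps\lambda})&=\binom{d+e+1}e\,\theta\,t^e\,h(\cY)+O(t^{e+1})+O\big(t^e\sup|\log\psi_t|\big).
\end{align*}
The proposition follows, with
\begin{equation}\label{uzero}
u_0(\lambda)=\frac{\theta\deg Y}{c\,\eps_*^e\,e!\,d!}.
\end{equation}
\end{proof}

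\subsection{In all directions}

\begin{lemma}\label{uniform}
We have $u(\mu),\hat u(\mu)=O(|\mu|^e)$ and $J(\mu)=O(|\mu|^{e+1})$ on $\Lambda_\R$. The function $u_0$ extends to an anti-invariant function which is positive on the interior of $\cT=\R_{\ge0}P_G$ and zero on the rest of the dominant chamber. With this extension, the two limits of Proposition \ref{vertex} hold for almost every $\lambda\in\Lambda_\R$.
\end{lemma}
\begin{proof}
Let $F(k,\mu)$ be either of the monotone functions $u$ and $\hat u+C_0ku$ of Lemma \ref{asymp}. For rational $\lambda$ in the interior of $\cT$, the limit $F_0(\lambda)=\lim\eps^{-e}F(1,\eps\lambda)$ exists and is homogeneous of degree $e$.

Suppose that $\lambda$ is interior and $\lambda'-\lambda\in\cT$. For fixed $\theta>0$ and small $\eps$, the vector $(\theta,\eps(\lambda'-\lambda))$ lies in $\cC$, so
\[
F(1,\eps\lambda)\le F(1+\theta,\eps\lambda').
\]
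Use the homogeneity of $F$, and let first $\eps$ and then $\theta$ tend to zero. This shows that $F_0$ is monotone for $\cT$, so it extends continuously to the interior of $\cT$. Squeezing between nearby rational points, the same inequality gives convergence at every interior point. At dominant weights outside $\cT$, both $u$ and $\hat u$ vanish. The limits elsewhere follow by anti-invariance.

Fix a rational $\lambda_0$ in the interior of $\cT$. There are constants $C_1$ and $C_2$ such that $(C_2,C_1|\mu|\lambda_0)-(1,\mu)\in\cC$ for all $\mu\in P_G$. Hence $F(1,\mu)\le F(C_2,C_1|\mu|\lambda_0)=O(|\mu|^e)$.

To bound $J$, put $b=-\langle\mu,\beta^\vee\rangle$. The function $u(\mu+t\beta)$ changes sign under $t\mapsto b-t$. So we may replace $\log t$ by $\log(t/b)$ in the integral over $[0,b]$. On that interval $|\mu+t\beta|\le|\mu|$, and the integral is $O(b|\mu|^e)$.
\end{proof}

\subsection{The integration formulas}

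\begin{proof}[Proof of Theorem \ref{main}]
The ratio $Dg_1/g_1$ is an anti-invariant polynomial of degree $N$ with leading term $\prod_{\alpha>0}(\alpha,\mu)$, so it equals this product. In particular, $C=\int u_0\,Dg_1\,d\mu$ is positive. By Proposition \ref{identity} and a change of scale,
\begin{align*}
\int v\,\partial_\Phi g_\eps\,d\mu&=\eps^{-N}\int u(\eps\mu)\,Dg_1(\mu)\,d\mu,\\
\int\hat v^\natural\,\partial_\Phi g_\eps\,d\mu&=\eps^{-N}\int(\hat u+J)(\eps\mu)\,Dg_1(\mu)\,d\mu .
\end{align*}
By Lemma \ref{uniform} and dominated convergence, these are $\eps^{e-N}(C+o(1))$ and $\eps^{e-N}(\eta C+o(1))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Here $d=n-\dim G$, so $e=N$, and it remains to compute $C$. Let $\lambda$ be rational and regular dominant. For small $\eps$, all points of $X\times G/B$ above stable points of $X$ are stable \cite[Thm.~2.1]{Re}. So $\cT$ is the whole dominant chamber, and a general fibre of $Z\to Y$ is $H\backslash G/B$.

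The kernel of the action of $H$ on $G/B$ is its intersection with the centre, which has order $c$. Put $\varpi(\lambda)=\prod_{\alpha>0}\langle\lambda,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$. Since $L_\lambda$ has degree $N!\,\varpi(\lambda)$, we have $\theta=\eps_*^NN!\,\varpi(\lambda)\,c/|H|$. By \eqref{uzero},
\[
u_0=\frac{\deg Y}{|H|\,d!}\,\varpi .
\]
Apply the identity $\delta=\sum_w\det(w)\ee^{w\rho}$, as a difference operator, to the polynomial $\varpi$ of degree $N$. This gives $D^*\varpi=|W|$. Hence $C=|W|\deg Y/(|H|\,d!)$, and $\eta C=|W|\,h(\cY)/(|H|\,(d+1)!)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fourier}]
The Fourier transform turns $\partial_\Phi$ into multiplication by $\prod_{\alpha>0}\alpha(\xi)^2$. On the real line, the transform of $\log|t|$ multiplied by $\tau^2$ is $-\pi|\tau|$. So the transform of $\partial_\Phi\hat v^\natural$ is the numerator's integrand without its Gaussian factor. Apply Parseval's formula to Theorem \ref{main}.
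\end{proof}

\begin{remark}\label{enlarge}
Suppose that the general stabilizer on $X$ is infinite. Choose a $G$-lattice $V_0$ such that $G\times\mathbb G_m$, with $\mathbb G_m$ acting by scalars, acts generically freely on its dual. The sum of $\Z$ and sufficiently many copies of a faithful lattice will do. Give $V_0$ a rational $K$-invariant form, and let the group act trivially on the first summand of the orthogonal sum $\Z\oplus V_0$. Then $\cX\times\P(\Z\oplus V_0)$, polarized by $L\boxtimes\mathcal O(1)$, satisfies the standing hypotheses for $G\times\mathbb G_m$. Its invariant sections are the products $s\,x_0^k$, where $s\in R^G_k$ and $x_0$ is the unit generator of that summand. So its quotient is $\cX\dd G$, with the same metric.
\end{remark}

\section{Projective spaces and flag schemes}\label{explicit}

In this section we write down $\hat v$ for the schemes of Theorem \ref{rational}, and then prove that theorem.

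\subsection{The abelian side}\label{abelian}
For each factor, of relative dimension $n$, we determine the weak limits
\[
\nu=\lim k^{-n}\sum_\mu\rk R_{k,\mu}\,[\mu/k],\qquad\hat\nu=\lim k^{-n-1}\sum_\mu\adeg R_{k,\mu}\,[\mu/k],
\]
where $[\,\cdot\,]$ is a point mass. On a product, the supremum norm and the hermitian tensor product norm differ by polynomial factors. So
\begin{equation}\label{product}
\nu=\nu_1*\nu_2,\qquad\hat\nu=\hat\nu_1*\nu_2+\nu_1*\hat\nu_2 .
\end{equation}
Under the standing hypotheses, $\nu=v\,d\mu$ and $\hat\nu=\hat v\,d\mu$ by Lemma \ref{asymp}.

\begin{lemma}\label{entropy}
Let $V$ have weights $\chi_0,\dots,\chi_m$, with multiplicity, and put $\ell_i=\adeg V_{\chi_i}/\rk V_{\chi_i}$. For $(\P(V),\mathcal O(a))$, the measures $\nu$ and $\hat\nu$ are the images under $p\mapsto\sum p_i\chi_i$ of
\[
dp_1\cdots dp_m\qquad\text{and}\qquad\sum_{i=0}^mp_i\Big(\ell_i-\frac12\log\frac{p_i}a\Big)\,dp_1\cdots dp_m
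\]
on the simplex $p_i\ge0$, $\sum p_i=a$.
\end{lemma}
\begin{proof}
Choose an orthogonal weight basis $x_i$ of $V_\R$ with $\|x_i\|=\ee^{-\ell_i}$. In each weight space it differs from an integral basis by a matrix of determinant $\pm1$. So the monomials in the $x_i$ compute the covolumes of the weight spaces of $\Sym^{ka}V$. Up to polynomial factors, the supremum norm is the hermitian norm in which these monomials are orthogonal and
\[
\Big\|\prod x_i^{b_i}\Big\|^2=\frac{\prod b_i!}{(ka)!}\,\ee^{-2\sum b_i\ell_i}.
\]
Apply Stirling's formula with $b=kp$.
\end{proof}

For $(G/B,L_\lambda)$ we have $R_k=\nabla(k\lambda^*)$, where $\lambda^*$ is the dual highest weight. By Schur orthogonality, its norm is within a polynomial factor of the supremum norm. For $\omega\in\Lambda_\R$, let $\nu_\omega$ be the sum over $w\in W$ of $\det(w)$ times the image of Lebesgue measure on $\R_{\ge0}^N$ under $x\mapsto w\omega-\sum_{\alpha>0}x_\alpha\alpha$. Expanding $\delta^{-1}$ in geometric series shows that the rescaled characters $k^{-N}\chi(k\omega)$ approach $\nu_\omega$, uniformly for bounded $\omega\in\frac1k\Lambda$. Lemma \ref{jantzen} then gives
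\begin{equation}\label{flag}
\nu=\nu_{\lambda^*},\qquad\hat\nu=-\frac12\sum_{\alpha>0}\int_0^{\langle\lambda^*,\alpha^\vee\rangle}\nu_{\lambda^*-t\alpha}\log t\,dt .
\end{equation}

\subsection{Logarithms of primes}
Let $\mathbb L=\Q+\sum_p\Q\log p$. Below, \emph{piecewise} means on each chamber of a finite arrangement of rational affine hyperplanes. Call a function \emph{log-polynomial} if it is piecewise of the form
\begin{equation}\label{logpoly}
Q_0+\sum_jQ_j\log l_j .
\end{equation}
Here $Q_0$ is a polynomial with coefficients in $\mathbb L$, the other $Q_j$ are rational polynomials, and the $l_j$ are rational affine functions positive on the chamber.

We use two elementary facts. First, take a rational polynomial density on a rational polyhedron, and push it forward by a surjective rational affine map that is proper on the polyhedron. The result has a piecewise rational polynomial density, as one sees by integrating out one variable at a time. Second, if $F(t,\mu)$ is piecewise a rational polynomial and its support is proper over $\Lambda_\R$, then $\int F(t,\mu)\log|t|\,dt$ is log-polynomial. This follows from the formula for a primitive of $t^j\log|t|$.

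Consequently, if the density in the first fact is multiplied by $\log l$, with $l$ rational affine and positive on the interior, then the push-forward is log-polynomial. This is clear if $l$ factors through the map. Otherwise keep $t=l$ as the last variable of integration.

\begin{proof}[Proof of Theorem \ref{rational}]
By Remark \ref{enlarge} we may assume the standing hypotheses. Since the hermitian forms are rational, all $\ell_i$ lie in $\mathbb L$. Lemma \ref{entropy}, \eqref{flag} and \eqref{product} express $v$ and $\hat v$ through push-forwards of the kinds just considered. The affine maps involved are surjective because $T$ acts with finite kernel. So $v$ is piecewise a rational polynomial, and $\hat v$ and $\hat v^\natural$ are log-polynomial.

By Proposition \ref{identity}, $u$ is piecewise a rational polynomial, and hence $J$ is log-polynomial. Differentiating inside the chambers, we find that $\hat u=D\hat v^\natural-J$ piecewise has the form \eqref{logpoly}, except that $Q_0$ may have products of the $l_j$ as denominators.

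Choose a rational $\lambda$ in the interior of $P_G$, parallel to none of the hyperplanes. Then $\eps\lambda$ stays in one chamber for small $\eps>0$. Write $l_j(\eps\lambda)=a+b\eps$. If $a>0$, its logarithm is $\log a$ plus a rational power series in $\eps$. If $a=0$, it is $\log b+\log\eps$. Since $u(\eps\lambda)$ is a non-zero rational polynomial,
\[
\frac{\hat u(\eps\lambda)}{u(\eps\lambda)}=F_1(\eps)+F_2(\eps)\log\eps,
\]
where $F_1$ and $F_2$ are meromorphic at $0$ with Laurent coefficients in $\mathbb L$. By Proposition \ref{vertex}, this tends to the finite limit $\eta$. So $\eta$ is the constant term of $F_1$. The degree of $X\dd G$ is rational, and hence $h(\cX\dd G)\in\mathbb L$.
\end{proof}

\section{Groups of rank one}\label{rankone}

Let $G=SL_2$. If $v$ and $\hat v^\natural$ are twice continuously differentiable near the origin and $v''$ does not vanish there, Theorem \ref{main} says that
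\begin{equation}\label{sl2}
\eta=(\hat v^\natural)''(0)/v''(0).
\end{equation}

\subsection{Matrices}\label{matrices}
Let $G$ act by multiplication on the projective space of $2\times2$ matrices, with the standard metric. This is the smallest of the test cases in \cite[\S5]{Mad}. The quotient is $\Proj\Z[\det]=\Spec\Z$. Since $\|\det\|_{\sup}=\frac12$, we have $\eta=\frac12\log2$.

Identify $\Lambda$ with $\Z$, so that the positive root is $2$. By Lemma \ref{entropy}, $v$ is proportional to $1-\mu^2$ on $[-1,1]$, and
\[
\frac{\hat v(\mu)}{v(\mu)}=\frac14-\frac{1+\mu}4\log\frac{1+\mu}2-\frac{1-\mu}4\log\frac{1-\mu}2 .
\]
So $\hat v''(0)/v''(0)=\frac12\log2+\frac12$, which is not $\eta$. The distribution $v''/v''(0)$ is the indicator function of $[-1,1]$ minus unit masses at $\pm1$. The correction in \eqref{natural} therefore contributes $\frac14\int_{-1}^1\log|s|\,ds=-\frac12$, as it should.

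\subsection{Binary forms}

\begin{proof}[Proof of Theorem \ref{binary}]
The lattice $V$ has orthogonal basis $a_0,\dots,a_m$, with $\ell_i=-\frac12\log\binom mi$. Use the affine coordinate $x$ on $\Lambda_\R$ in which $a_i$ has weight $i$. The origin is $x=m/2$, and the roots are the vectors $\pm1$.

The image of Lebesgue measure on $\R_{\ge0}^{m+1}$ under $p\mapsto(k,x)=(\sum p_i,\sum ip_i)$ is the cardinal spline. For $k>0$ its density $v(k,x)$ is proportional to $\sum_j(-1)^j\binom mj(x-jk)_+^{m-1}$. So $\partial_x^2v$ is proportional to
\[
w(k,x)=\sum_{j=0}^m(-1)^j\binom mj(x-jk)_+^{m-3}.
\]
It is symmetric under $x\mapsto mk-x$, and $w(1,m/2)=S$. There are stable points, so $S\ne0$ by the proof of Corollary \ref{stable}.

If $F(0)=0$, the image of $F(p_i)\,dp$ has density $\int_0^1F'(t)\,v(1-t,x-it)\,dt$ on the line $k=1$. We apply this to the summands in Lemma \ref{entropy} and differentiate twice. The second derivatives are continuous near $x=m/2$ by dominated convergence; for $m=3$ one uses that $m/2$ is not an integer. So \eqref{sl2} gives
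\begin{equation}\label{binint}
\eta_mS=\sum_{i=0}^m\int_0^1\Big(\ell_i-\frac{1+\log t}2\Big)\,w\big(1-t,\tfrac m2-it\big)\,dt+\int_0^\infty w\big(1,\tfrac m2-t\big)\log t\,dt .
\end{equation}

The terms $i$ and $m-i$ are equal. For $i\ge m/2$,
\[
w\big(1-t,\tfrac m2-it\big)=\sum_{j<m/2}(-1)^j\binom mj\big(b_j-(i-j)t\big)_+^{m-3},
\]
and $b_j/(i-j)\le1$. Put $\mathcal H=\sum_{i=1}^{m-2}1/i$. We have
\[
\int_0^\tau(\tau-t)^{m-3}\log t\,dt=\frac{\tau^{m-2}(\log\tau-\mathcal H)}{m-2}.
\]
So \eqref{binint} becomes
\[
(m-2)S\eta_m=\sum_{j<m/2}c_j\bigg(\log b_j-\mathcal H+\sideset{}{'}\sum_{i\ge m/2}\frac1{i-j}\Big(\mathcal H-1+\log\frac{i-j}{b_j\binom mi}\Big)\bigg).
\]
By symmetry $\partial_xv(1,m/2)=0$, which says that $\sum_jc_j=0$. The same computation with $F(t)=t$, together with $\sum p_i=1$, gives $2\sum_jc_j\sum'_i(i-j)^{-1}=(m-2)S$. So the terms without logarithms contribute $(\mathcal H-1)/2$ to $\eta_m$.
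\end{proof}

The first values are
\begin{align*}
\eta_3&=\tfrac14\log\tfrac4{27},&
\eta_5&=\tfrac5{12}+\tfrac{49}{36}\log2-\tfrac3{16}\log3-\tfrac{23}{18}\log5,\\
\eta_4&=\tfrac14-\tfrac14\log48,&
\eta_6&=\tfrac{13}{24}-\tfrac38\log2-\tfrac{41}{40}\log3-\tfrac{17}{96}\log5 .
\end{align*}
The value $\eta_3$ can be checked directly. The invariants of cubics are generated by the discriminant, which has degree $4$ and supremum norm $27/4$, attained at $x^3+y^3$.

By Zhang's theorem on successive minima \cite[Thm.~5.2]{Z95}, the normalized height lies between the absolute and the essential minimum of the height on algebraic points. Thus, for any $\theta>0$, the moduli space of binary forms of degree $m$ has points of height less than $\eta_m+\theta$, while its points of height less than $\eta_m-\theta$ are not Zariski dense. The same holds for every quotient in Theorem \ref{rational}.

Our results concern the top power of the polarization, whereas \eqref{martin} holds for all classes. We leave the following open.

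\begin{question}
What is the correction to \eqref{martin} for an arbitrary polynomial in the arithmetic Chern classes of equivariant hermitian vector bundles?
\end{question}

\appendix
\section{Heights and quotient metrics}

\subsection{Heights}\label{appheights}
All metrics are continuous and invariant under complex conjugation. A metric on an ample line bundle is \emph{semipositive} if it is a uniform limit of roots of Fubini--Study metrics. Arithmetic intersection numbers of such bundles and their pull-backs are defined in \cite{BGS,Z95} for smooth metrics, and in general by passing to the limit. They are multilinear and have the following two properties.
\begin{itemize}
\item Multiplying the metric on $(\cY,\overline M)$ by a function $\psi$, so that it remains semipositive, changes $h(\cY)$ by at most $(d+1)\deg Y\cdot\sup|\log\psi|$.
\item Let $q:\cZ\to\cY$ be surjective, with general fibre of dimension $e$. Then $(q^*\overline M)^j\cdot\overline M_1^{\,d+e+1-j}$ vanishes for $j>d+1$. For $j=d+1$ it is $h(\cY)$ times the degree of $M_1$ on a general fibre \cite[\S2.3]{BGS}.
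\end{itemize}

\begin{theorem}[Arithmetic Hilbert--Samuel formula]\label{HS}
Let $\cY$ be integral, projective and flat over $\Z$, of relative dimension $d$. Let $\overline M$ be ample and semipositive. Give the lattices $H^0(\cY,M^k)$ hermitian norms within polynomial factors of the supremum norms. Then
\[
\adeg H^0(\cY,M^k)=\frac{h(\cY)}{(d+1)!}\,k^{d+1}+o(k^{d+1}).
\]
\end{theorem}
\begin{proof}
See \cite[Thm.~1.4]{Z95}, and \cite{Ra,CM} for singular generic fibres. Both sides are continuous under uniform limits of metrics.
\end{proof}

\subsection{Quotient metrics}
The ring $R^G$ is finitely generated \cite{Se,FK}. So $R^G_k=H^0(\cX\dd G,M^k)$ for sufficiently divisible $k$, and the two supremum norms agree by definition. The next lemma requires no hypothesis on stabilizers. It is due to Zhang \cite{Z96} and Maculan \cite{Mac}, following Kempf and Ness. We include an argument for the form of semipositivity used here.

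\begin{lemma}\label{metric}
\textup{(1)} The quotient metric is continuous and semipositive.
\textup{(2)} The supremum defining it may be taken over any one $G(\C)$-orbit in the fibre.
\end{lemma}
\begin{proof}
Continuity is \cite[Thm.~4.10]{Z96}; see also \cite[Thm.~1.1]{Mac}.

A continuous metric on $L$ defines a compact unit ball $\mathcal B\subset(\Spec R)(\C)$. The metric is semipositive exactly when $\mathcal B$ is polynomially convex. Indeed, by Cauchy's estimates a point outside the polynomial hull is separated from $\mathcal B$ by a homogeneous polynomial, and by compactness finitely many of these approximate the metric uniformly.

Let $F$ be an orbit closure in the cone that misses $\mathcal B$. The spectrum of the uniform closure of $R_\C$ on $\mathcal B$ is $\mathcal B$. So the equations of $F$ generate the unit ideal in this Banach algebra. Approximating the coefficients by polynomials, we find $f\in R_\C$ with $f=1$ on $F$ and $|f|\le\frac12$ on $\mathcal B$. Averaging over $K$ makes $f$ invariant and preserves both properties.

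It follows that the whole fibre of $\Spec R\to\Spec R^G$ containing $F$ misses $\mathcal B$. By homogeneity this proves (2). It also follows that the image of $\mathcal B$ is polynomially convex. That image is the unit ball of the quotient metric, which proves (1).
\end{proof}

\end{document}
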